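\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\O}{\mathscr O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Extending holomorphic maps into singular spaces]{Extending holomorphic maps from Stein manifolds \\ into singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
L\"ark\"ang and L\'arusson proved an extension theorem for holomorphic maps into affine toric varieties, which implies that these varieties have the convex interpolation property. We determine all irreducible complex spaces that have this property for maps meeting the regular locus: they are the holomorphic images of the spaces $\C^n$. The property is equivalent to convex approximation, and it forces every such map from a Stein manifold to factor through an Oka manifold. This yields an Oka principle for targets with arbitrary singularities. The proof combines a gluing construction with a recent theorem of An, Du, Guo, Wang, and Xie on smooth targets.

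For toric targets, which need not be affine or normal, we give an exact criterion that requires neither factoriality nor a cohomological hypothesis. A holomorphic map from a normal subvariety of a Stein manifold extends holomorphically if and only if it extends real-analytically.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\noindent
By Cartan's extension theorem, a holomorphic function on a subvariety of a Stein space extends to the whole space. Oka theory, as developed since Gromov's paper \cite{Gromov1989}, asks which targets can take the place of $\C$ once topological obstructions are allowed for. Among manifolds, these are the Oka manifolds. They are characterised by the \textit{convex interpolation property}, which concerns only contractible submanifolds of $\C^n$, and also by the \textit{convex approximation property} (see \cite{Forstneric2009}, \cite{Larusson2005}, and the monograph \cite{Forstneric2017}). Recently, An, Du, Guo, Wang, and Xie \cite{ADGWX2026}, building on \cite{OpenAI2026}, showed that a manifold is Oka as soon as it is dominable at all points outside a small set.

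Far less is known about singular targets. The main positive result is due to L\"ark\"ang and L\'arusson \cite[Theorem 1.1]{LL2016}: if $S$ is a factorial subvariety of a Stein space $X$ and $H^p(X,\Z)\to H^p(S,\Z)$ is onto for $p=0,1,2$, then all holomorphic maps from $S$ to an affine toric variety extend to $X$. They also showed that a continuous extension does not in general guarantee a holomorphic one, even when $S$ and $X$ are smooth. For normal affine toric targets, Uchimoto \cite{Uchimoto2026} removed the hypothesis on $H^0$ and proved approximation theorems. Both papers depend on monomial parametrisations of the target.

Here we go beyond these results in two directions.
\begin{itemize}
\item We allow arbitrary singularities. For maps that meet the regular locus, we characterise convex interpolation and derive an Oka principle from it.
\item For all toric targets and all maps from normal subvarieties of Stein manifolds, we give a necessary and sufficient condition for extendability.
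\end{itemize}

Complex spaces are taken to be reduced and second countable, and subvarieties and submanifolds to be closed. Manifolds may be disconnected but have bounded dimension. We call a holomorphic map to $Y$ \textit{nondegenerate} if it sends no irreducible component of its source into the singular locus $Y_\sing$. For toric $Y$, this is weaker than nondegeneracy in the sense of \cite{LL2016}. A space $Y$ of dimension $d$ is \textit{dominable} at $y\in Y_\reg$ if there is a holomorphic map $\phi:\C^d\to Y$ with $\phi(0)=y$ and $d\phi_0$ invertible.

Our main theorem is the following.

\begin{theorem} \label{t:main}
For an irreducible complex space $Y$ of dimension $d\geq 1$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $n$, every nondegenerate holomorphic map to $Y$ from a contractible submanifold of $\C^n$ extends holomorphically to $\C^n$.
\item[(b)] For all $n$, every nondegenerate holomorphic map to $Y$ from a convex domain in $\C^n$ is a locally uniform limit of holomorphic maps $\C^n\to Y$.
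\item[(c)] For some $n$, there is a holomorphic surjection $\C^n\to Y$.
\item[(d)] The set of points of $Y_\reg$ at which $Y$ is not dominable has $(2d-1)$-dimensional Hausdorff measure zero.
\item[(e)] Every nondegenerate holomorphic map from a Stein manifold to $Y$ factors holomorphically through a connected Oka manifold.
\end{enumerate}
\end{theorem}

We call such a space \textit{generically Oka}. For smooth $Y$, the theorem follows from the work cited above, and the conditions say that $Y$ is Oka. The new content is the implication (d)$\,\Rightarrow\,$(e) for singular $Y$. One cannot simply pass to a resolution of $Y$, since a map from a source of dimension at least $2$ need not lift to it. Instead we build a manifold over $Y$ that is adapted to the given map. We then show that it is Oka by means of the preprint \cite{ADGWX2026}, on which Theorem \ref{t:main} and its consequences therefore depend.

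Condition (d) is easy to check. It holds if $Y$ has a nonempty Zariski open subset that is an Oka manifold, such as an open orbit of an algebraic group. It also holds if $Y$ has an Oka resolution. By \cite[Theorem 1.10]{ADGWX2026}, this covers every projective variety with a rationally connected resolution, so every unirational projective variety is generically Oka, however bad its singularities.

Factorisation gives the following Oka principle.

\begin{theorem} \label{t:oka-principle}
Let $Y$ be generically Oka, $S$ be a subvariety of a Stein space $X$, and $f:S\to Y$ be holomorphic. Suppose that $f=q\circ g\vert_S$, where $q:W\to Y$ is a nondegenerate holomorphic map from a Stein manifold and $g:X\to W$ is a continuous map that is holomorphic on $S$. Then $f$ has a holomorphic extension $F:X\to Y$, homotopic to $q\circ g$ relative to $S$. If $g$ is also holomorphic near a holomorphically convex compact set $K\subset X$, then $F$ can be chosen arbitrarily close to $q\circ g$ on $K$.

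Conversely, if $X$ is smooth and $f$ is nondegenerate and extends holomorphically to $X$, then such $W$, $q$, and $g$ exist.
\end{theorem}

Thus, for Stein manifolds $X$ containing $S$, the extendability of a nondegenerate map $f$ depends only on the homotopy type of $X$ relative to $S$. Suppose in particular that $S$ is a topological retract of $X$. If $S$ is smooth, then $f$ always extends (take $W=S$). If $S$ is singular, then $f$ extends to $X$ as soon as it extends to a neighbourhood of $S$ (take $W$ to be a Stein neighbourhood).

For many familiar targets, nondegeneracy is not needed.

\begin{corollary} \label{c:all-maps}
Let $Y$ be one of the following:
\begin{enumerate}
\item[(a)] a generically Oka space with isolated singularities;
\item[(b)] an algebraic variety on which a connected algebraic group acts with finitely many orbits;
\item[(c)] the categorical quotient of $\C^n$ by a linear action of a reductive group.
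\end{enumerate}
Then every holomorphic map to $Y$ from a connected Stein manifold $S$ factors through an Oka manifold. Hence it extends holomorphically to every Stein space that contains $S$ as a subvariety and a topological retract, and $Y$ has the convex interpolation and approximation properties for all maps.
\end{corollary}

Case (b) includes all toric and spherical varieties, Schubert varieties, generic determinantal varieties, and closures of nilpotent orbits.

For toric targets we can say more. The next theorem does not rely on \cite{ADGWX2026}.

\begin{theorem} \label{t:toric}
Let $Y$ be a toric variety, not necessarily affine or normal. Let $S$ be a subvariety of a Stein space $X$, and let $f:S\to Y$ be holomorphic, possibly degenerate.
\begin{enumerate}
\item[(a)] Suppose that $X$ is smooth and $S$ is normal. Then $f$ extends to a holomorphic map $X\to Y$ if and only if it extends to a real-analytic map $X\to Y$.
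\item[(b)] Suppose that $Y$ is normal, $S$ is factorial, and $H^2(X,\Z)\to H^2(S,\Z)$ is surjective. If $Y$ is not affine, suppose also that $H^p(X,S;\Z)=0$ for all $p\geq 4$. Then $f$ extends to a holomorphic map $X\to Y$ if and only if it extends to a continuous one.
\end{enumerate}
\end{theorem}

In (a), real-analytic cannot be weakened to $C^\infty$, because the nonextendable maps of \cite[Theorem 1.2(b)]{LL2016} have smooth extensions. The affine case of (b) is essentially the extension theorem of \cite{LL2016} and \cite{Uchimoto2026}; the nonnormal targets in \cite{LL2016} are reduced to it by normalising an orbit closure. The additional hypothesis in the nonaffine case cannot be omitted (Example \ref{x:two-cones}).

It is natural to hope that the toric results hold for all generically Oka spaces. They do not.

\begin{proposition} \label{p:sharp}
Each of the following occurs for some generically Oka affine hypersurface $Y$, some submanifold $S$ of some $\C^n$, and some holomorphic map $f:S\to Y$ with no holomorphic extension to $\C^n$.
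\begin{enumerate}
\item[(a)] $S$ is a disc and $f$ is degenerate.
\item[(b)] $S$ is $k$-connected, with $k$ as large as we please, $Y$ is a quadric cone, and $f(S)\subset Y_\reg$.
\item[(c)] $f$ is nondegenerate and has a real-analytic extension $\C^n\to Y$.
\end{enumerate}
\end{proposition}

We leave two questions open. We do not characterise convex interpolation for degenerate maps into spaces with nonisolated singularities, and we do not know whether a singular normal space can have the full interpolation property for smooth sources. All the results above are proved in Section \ref{sec:proofs}.

\section{Proofs}
\label{sec:proofs}

\noindent
We use three results about smooth targets.
\begin{enumerate}
\item[(O1)] Let $E\to X$ be a holomorphic fibre bundle with Oka fibre over a Stein space. A continuous section that is holomorphic on a subvariety $S$ and near a holomorphically convex compact set $K$ is homotopic, relative to $S$, to holomorphic sections that approximate it arbitrarily well on $K$ \cite[Theorem 5.4.4]{Forstneric2017}.
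\item[(O2)] A connected Oka manifold of dimension $m$ is the image of a holomorphic map from $\C^m$ \cite{Forstneric2017a}.
\item[(O3)] A complex manifold of dimension $m\geq 1$ that is dominable at every point outside a set of $(2m-1)$-dimensional Hausdorff measure zero is Oka \cite[Theorem 1.8 and Proposition 2.2]{ADGWX2026}.
\end{enumerate}

Our first lemma provides the charts of the manifold to be constructed. Part (a) is standard (compare \cite[Lemma 4.2]{DF2007}). The rescaling in part (b) is the device behind Tougeron's implicit function theorem \cite[Chapter III]{Tougeron1972}. Its purpose is to obtain a radius of injectivity that does not shrink to zero as $f(x)$ approaches $Y_\sing$.

\begin{lemma} \label{l:spray}
Let $Y$ be an irreducible complex space of dimension $d$, $W$ be a connected Stein manifold, $f:W\to Y$ be holomorphic, and $x_0\in W$ be a point with $f(x_0)\in Y_\reg$.
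\begin{enumerate}
\item[(a)] There is a holomorphic map $s$ from a neighbourhood of $W\times\{0\}$ in $W\times\C^d$ to $Y$ such that $s(\cdot,0)=f$ and $\partial_t s(x_0,0)$ is invertible.
\item[(b)] For every such $s$, there are $h\in\O(W)$ with $h(x_0)\neq 0$ and a continuous function $\rho:W\to(0,\infty)$ with the following properties. The map $t\mapsto s(x,h(x)t)$ is defined on the ball $\lvert t\rvert<\rho(x)$ for every $x\in W$. If $h(x)\neq 0$, it is injective on this ball and takes values in $Y_\reg$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Siu's theorem \cite{Siu1976}, the graph of $f$ has a Stein neighbourhood $V$ in $W\times Y$. Let $v_0=(x_0,f(x_0))$.

(a) The derivations of $\O_V$ that annihilate functions pulled back from $W$ form a coherent sheaf. By Cartan's Theorem A, it has global sections $\xi_1,\ldots,\xi_d$ whose values at $v_0$ span $T_{f(x_0)}Y$. These vector fields have local flows $\theta^1,\ldots,\theta^d$ \cite{Kaup1965}, which preserve the projection to $W$. Define $s$ by
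\[ (x,s(x,t))=\theta^1_{t_1}\circ\cdots\circ\theta^d_{t_d}(x,f(x)). \]

(b) Choose a holomorphic map $g:V\to\C^d$ whose derivative in the direction of $Y$ is invertible at $v_0$. Choose $k\in\O(V)$ vanishing on $V\cap(W\times Y_\sing)$ but not at $v_0$. On a neighbourhood of $W\times\{0\}$ whose fibres are small balls, Taylor's formula gives
\begin{align*}
g(x,s(x,t)) &= g_0(x)+A(x)t+\sum_{j,l} t_jt_l\,g_{jl}(x,t), \\
k(x,s(x,t)) &= k_0(x)+\sum_j t_j\,k_j(x,t),
\end{align*}
with holomorphic coefficients. Let $\delta=\det A$ and $h=\delta k_0$. Then $h(x_0)\neq 0$. Replacing $t$ by $h(x)t$ and writing $\adj A$ for the adjugate of $A$, we get
\begin{align}
k\big(x,s(x,h(x)t)\big) &= k_0(x)\Big(1+\delta(x)\sum_j t_j\,k_j(x,h(x)t)\Big), \label{e:k} \\
\adj A(x)\big(g(x,s(x,h(x)t))-g_0(x)\big) &= \delta(x)h(x)R(x,t), \label{e:g}
\end{align}
where
\[ R(x,t)=t+k_0(x)\adj A(x)\sum_{j,l}t_jt_l\,g_{jl}(x,h(x)t). \]
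The map $R$ is holomorphic near all of $W\times\{0\}$, and $\partial_tR(x,0)$ is the identity matrix $I$. Choose $\rho$ so small that for $\lvert t\rvert<\rho(x)$, these expressions are defined, the last factor in (\ref{e:k}) is nonzero, and $\lVert\partial_tR-I\rVert<\tfrac12$. Then $R(x,\cdot)$ is injective on the ball $\lvert t\rvert<\rho(x)$. If $h(x)\neq 0$, then (\ref{e:k}) shows that $s(x,h(x)t)\in Y_\reg$, and (\ref{e:g}) shows that this point determines $t$.
\end{proof}

We now attach charts of this kind to the product of $Y_\reg$ with a Lie group, each along its own hypersurface at infinity. The construction is reminiscent of the dilatations in N\'eron's smoothening process \cite[Chapter 3]{BLR1990}.

\begin{proof}[Proof of Theorem \ref{t:main}, (d)$\,\Rightarrow\,$(e)]
Let $f:W\to Y$ be a nondegenerate holomorphic map from a Stein manifold. Let $E\subset Y_\reg$ be the set where $Y$ is not dominable.

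\smallskip\noindent
\textit{Step 1: the data.} We apply Lemma \ref{l:spray} to maps of two kinds. Those of the first kind are the restrictions of $f$ to the components of $W$. For the second kind, let $y\in Y_\reg\setminus E$ and choose $\phi:\C^d\to Y$ with $\phi(0)=y$ and $d\phi_0$ invertible. Apply Lemma \ref{l:spray}(b) with $x_0=0$ and
\[ s(z,t)=\phi(z+t). \]
An injective holomorphic map between manifolds of equal dimension is an open embedding. Hence, on the set where the resulting function $h$ is nonzero, $\phi$ is a local biholomorphism into $Y_\reg$. The image of this set is an open neighbourhood of $y$. We keep countably many maps $\phi$ for which these images cover $Y_\reg\setminus E$.

Label the maps of both kinds by distinct positive integers as $f_i:W_i\to Y$, with associated $s_i$, $h_i$, $\rho_i$. For a fixed large $n$, embed each $W_i$ in $\C^n$ and choose a holomorphic retraction of a connected open neighbourhood $U_i$ onto $W_i$ \cite[Section 3.3]{Forstneric2017}. For maps of the second kind, use $U_i=\C^n=\C^d\times\C^{n-d}$ and the projection onto the first factor. Pull $s_i$, $h_i$, $\rho_i$ back to $U_i$ by the retraction, keeping the notation.

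\smallskip\noindent
\textit{Step 2: the manifold.} Consider the following manifolds of dimension $m=n+d+2$:
\begin{align*}
M_0 &= \C^n\times\C^*\times\C\times Y_\reg, \\
M_i &= \{(x,t,u,v)\in U_i\times\C^d\times\C^*\times\C : \lvert t\rvert<\rho_i(x)\}.
\end{align*}
Let $D_i\subset M_i$ be the nowhere dense subvariety defined by $h_i(x)=0$. The map
\[ \iota_i:M_i\setminus D_i\to M_0, \quad (x,t,u,v)\mapsto\big(x,\ h_i(x)u,\ i+h_i(x)v,\ s_i(x,h_i(x)t)\big), \]
where $i$ is the integer label, is well defined and injective by Lemma \ref{l:spray}(b). It is therefore an open embedding. Let $M$ be obtained by gluing every $M_i$ to $M_0$ by means of $\iota_i$. Then $M_0$ and the $M_i$ form a countable open cover of $M$ with holomorphic transition maps. As a set, $M$ is the disjoint union of $M_0$ and the $D_i$. Since $M_0$ is connected and dense, $M$ is connected.

The formula for $\iota_i$ shows that the projections of $M_0$ onto $\C^*\times\C$ and $Y_\reg$ extend to holomorphic maps
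\[ w:M\to\C^2, \qquad p:M\to Y, \]
with $w=(0,i)$ on $D_i$. Two points of $M$ with different images under $w$ have disjoint neighbourhoods. Two points with the same image lie together in $M_0$ or in some $M_i$, and these are Hausdorff open subsets. Thus $M$ is Hausdorff, so it is a complex manifold.

The map $W_i\to M_i$, $x\mapsto(x,0,1,0)$, is a lifting of $f_i$ by $p$. In particular, $f$ factors through $M$.

\smallskip\noindent
\textit{Step 3: $M$ is Oka.} Let $\phi=f_i$ be of the second kind, and view $h=h_i$ as a function on $\C^d$. For $(z,a,x'',\lambda,\mu)\in\C^d\times\C^d\times\C^{n-d}\times\C\times\C=\C^m$, put
\[ x'=z+h(z)^2a, \qquad x=(x',x''). \]
Where $h(z)\neq 0$, define
\[ \Psi(z,a,x'',\lambda,\mu)=\big(x,\ h(z)e^\lambda,\ i+h(z)\mu,\ \phi(z)\big)\in M_0. \]
For fixed $z$, the first three components form a covering map $\C^{n+2}\to\C^n\times\C^*\times\C$. Hence $\Psi$ is a local biholomorphism onto $\C^n\times\C^*\times\C\times\phi(\{h\neq 0\})$.

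We claim that $\Psi$ extends to a holomorphic map $\C^m\to M$. Since $h(x')-h(z)$ is divisible by $h(z)^2$, we have $h(x')=\epsilon h(z)$, where $\epsilon=\epsilon(z,a)$ is entire and equals $1$ when $h(z)=0$. The formula
\[ \tilde\Psi(z,a,x'',\lambda,\mu)=\big(x,\ -h(z)a/\epsilon,\ e^\lambda/\epsilon,\ \mu/\epsilon\big) \]
defines a holomorphic map into $M_i$ on a neighbourhood of the set $\{h(z)=0\}$, because its second component $t$ vanishes on that set. Moreover,
\[ x'+h(x')t=x'-h(z)^2a=z, \]
so $s_i(x,h_i(x)t)=\phi(z)$. Thus $\iota_i\circ\tilde\Psi=\Psi$ at the points of the neighbourhood where $h(z)\neq 0$, which proves the claim.

It follows that $M$ is dominable at every point outside
\[ (\C^n\times\C^*\times\C\times E)\cup\bigcup_i D_i. \]
If a set is null for $r$-dimensional Hausdorff measure, its product with $\R^k$ is null for $(r+k)$-dimensional Hausdorff measure. Also, each $D_i$ has real dimension at most $2m-2$. So the displayed set has $(2m-1)$-dimensional measure zero, and $M$ is Oka by (O3).
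\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, concluded]
Assume (e). A map from a contractible submanifold of $\C^n$ to an Oka manifold extends continuously to $\C^n$, and hence holomorphically by (O1). This gives (a). Likewise, (b) follows from the convex approximation property of Oka manifolds. For (c), cover a resolution of singularities of $Y$ by countably many coordinate balls and let $W$ be their disjoint union. The map $W\to Y$ is nondegenerate and surjective, so $Y$ is a holomorphic image of a connected Oka manifold, and (O2) applies.

It remains to show that each of (a), (b), (c) implies (d). Note that if a holomorphic map $\C^n\to Y$ is a submersion at a point over $y\in Y_\reg$, then its restriction to a suitable affine $d$-plane shows that $Y$ is dominable at $y$. Let $f$ be a biholomorphism from the unit ball in $\C^d$ onto a neighbourhood of $y$ in $Y_\reg$, with $f(0)=y$. Under (a), embed the ball in some $\C^n$ and extend $f$. The extension is a submersion at a point over $y$. Under (b), a sufficiently good approximation to $f$ takes the value $y$ with invertible derivative at a point near $0$.

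Finally, let $\phi:\C^n\to Y$ be a holomorphic surjection, and let $Z$ be the set of points in $\phi^{-1}(Y_\reg)$ where $\phi$ is not a submersion. Then $Z$ is a countable union of locally closed submanifolds, on each of which the restriction of $\phi$ has constant rank less than $d$. So $\phi(Z)$ has $(2d-1)$-dimensional measure zero, and $Y$ is dominable at every point of $Y_\reg\setminus\phi(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oka-principle}]
By Theorem \ref{t:main}, $q=p\circ j$ with $j:W\to M$ and $p:M\to Y$ holomorphic and $M$ Oka. Apply (O1) to $j\circ g:X\to M$ and compose with $p$. For the converse, let $W=X$, let $g$ be the identity, and let $q$ be a holomorphic extension of $f$, redefined to be a constant in $Y_\reg$ on the components of $X$ that miss $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:all-maps}]
We may assume that the given map $f:S\to Y$ is not constant. In case (a), it is then nondegenerate. In the other cases, $Y$ has a finite stratification by smooth connected locally closed subvarieties: the orbits in case (b) and the Luna strata in case (c). Since $S$ is irreducible, $f(S)$ lies in the closure of a stratum $O$. If $\dim O$ is minimal, then $f(S)$ meets $O$, so $f$ is nondegenerate as a map into $\overline O$.

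In case (b), $O$ is homogeneous, so $\overline O$ satisfies condition (d) of Theorem \ref{t:main}. In case (c), $\overline O$ is the image of the linear subspace fixed by an isotropy group \cite[Section 5]{Schwarz1980}, so it satisfies condition (c). Thus $f$ factors through an Oka manifold. The remaining statements follow from (O1).
\end{proof}

We turn to toric varieties, for which our reference is \cite{CLS2011}. Let $Y$ be a normal toric variety with lattice $N$, dual lattice $N^*$, torus $T$, and fan $\Sigma$. Assume that $Y$ has no torus factor, so the cones of $\Sigma$ span $N\otimes\R$. For $\tau\in\Sigma$, let $N_\tau$ be the lattice generated by $\tau\cap N$, and let $T_\tau\subset T$ be the corresponding subtorus. The orbit $O(\tau)$ is the torus $T/T_\tau$, with characters $\chi^u$, $u\in\tau^\perp\cap N^*$.

Let $b_1,\ldots,b_m$ be the elements of the Hilbert bases of the monoids $\sigma\cap N$, $\sigma\in\Sigma$, and set $I(\sigma)=\{i:b_i\in\sigma\}$. Let
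\[ C=\big\{z\in\C^m : \{i:z_i=0\}\subset I(\sigma)\textrm{ for some }\sigma\in\Sigma\big\}. \]
The complement of $C$ is a union of coordinate subspaces of codimension at least $2$. So $C$ is $2$-connected, and it is Oka \cite{Gromov1989}. If $Y$ is affine, then $C=\C^m$. There is a toric morphism
\[ \pi:C\to Y, \qquad \chi^u(\pi(z))=\prod_i z_i^{\langle u,b_i\rangle}. \]
It is invariant under the kernel $G$ of the induced surjection $(\C^*)^m\to T$. We need two observations.
\begin{enumerate}
\item[(T1)] The point $\pi(z)$ lies in $O(\sigma)$, where $\sigma$ is the smallest cone containing every $b_i$ with $z_i=0$. Its position in $O(\sigma)$ depends only on the $z_i$ with $i\notin I(\sigma)$.
\item[(T2)] Fix $\tau\in\Sigma$, let $J$ be the complement of $I(\tau)$, and let $G'$ be the kernel of the surjection $(\C^*)^J\to T/T_\tau$. The $b_i$ with $i\in I(\tau)$ generate $N_\tau$. Hence the coordinate projection $G\to G'$ is surjective, and its kernel $G''\subset(\C^*)^{I(\tau)}$ is a torus. A subtorus of a diagonalisable group is a direct factor, so we may identify $G$ with $G'\times G''$.
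\end{enumerate}

A \textit{twisted factorisation} of a holomorphic map $f:W\to Y$ is a holomorphic principal $G$-bundle $P$ on $W$ with a holomorphic section $\zeta$ of $P\times_G C$ such that $\pi(\zeta)=f$. For affine $Y$, this notion is due to L\"ark\"ang and L\'arusson, and the next lemma is \cite[Theorem 2.2]{LL2016}, as extended to degenerate maps in \cite{Uchimoto2026}. We adapt their arguments. Cox's description of maps into smooth toric varieties \cite{Cox1995} is closely related.

\begin{lemma} \label{l:twisted}
Every holomorphic map $f:W\to Y$ from a factorial complex space has a twisted factorisation.
\end{lemma}

\begin{proof}
We may take $W$ to be connected. Then $f$ maps the complement of a thin subvariety into a single orbit $O(\tau)$. We use the notation of (T2). For $u\in\tau^\perp\cap N^*$, the function $\chi^u\circ f$ is meromorphic and not identically zero. Its order along a prime divisor $Z$ of $W$ is $\langle u,v_Z\rangle$ for some $v_Z\in N/N_\tau$.

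Let $O(\sigma_Z)$ be the orbit containing the image of the generic point of $Z$. Then $\tau$ is a face of $\sigma_Z$, and $\langle u,v_Z\rangle\geq 0$ when $u\in\sigma_Z^\vee\cap\tau^\perp$. So any representative of $v_Z$ in $N$ lies in $\sigma_Z-\tau$. After adding a suitable element of $\tau\cap N$, it lies in $\sigma_Z$. Therefore
\[ v_Z=\sum_{i\in J} n_{Zi}\,b_i \quad\textrm{in } N/N_\tau, \]
with integers $n_{Zi}\geq 0$ that vanish unless $i\in I(\sigma_Z)$. The divisors $Z$ with $\sigma_Z\neq\tau$ form a locally finite family, so $\sum_Z n_{Zi}Z$ is an effective divisor for each $i\in J$. By factoriality, it has defining functions $g_{\alpha i}$ on the sets of an open cover $(W_\alpha)$.

The functions $(\chi^u\circ f)\prod_{i\in J}g_{\alpha i}^{-\langle u,b_i\rangle}$ have no zeros or poles, so they define a holomorphic map $W_\alpha\to T/T_\tau$. After refining the cover, we lift this map to $(\C^*)^J$ and absorb it into the $g_{\alpha i}$. The functions then all equal $1$. Set $g_{\alpha i}=0$ for $i\in I(\tau)$.

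If $f(x)\in O(\sigma)$, then $\tau$ and all $\sigma_Z$ with $x\in Z$ are faces of $\sigma$, so the vanishing coordinates of $g_\alpha(x)$ have indices in $I(\sigma)$. Thus $g_\alpha$ maps into $C$. By (T1), $\pi\circ g_\alpha=f$ on a dense set, and hence on all of $W_\alpha$. Finally, $(g_{\alpha i}/g_{\beta i})_{i\in J}$ is a holomorphic cocycle with values in $G'\subset G'\times G''=G$ that carries $g_\beta$ to $g_\alpha$.
\end{proof}

\begin{lemma} \label{l:extend}
Let $S$ be a subvariety of a Stein space $X$, and let $(P,\zeta)$ be a twisted factorisation of $f:S\to Y$. Suppose that $P$ extends to a topological $G$-bundle $\tilde P$ on $X$ and that $\zeta$ is homotopic to the restriction of a continuous section of $\tilde P\times_G C$. Then $f$ extends to a holomorphic map $X\to Y$.
\end{lemma}

\begin{proof}
By the Oka--Grauert principle, $\tilde P$ has a holomorphic structure, and the given topological isomorphism $P\to\tilde P\vert_S$ is homotopic to a holomorphic one. The latter turns $\zeta$ into a holomorphic section of $\tilde P\times_G C$ over $S$ that still lies over $f$. By the homotopy extension property of the triangulable pair $(X,S)$, this section extends continuously to $X$. By (O1), it extends holomorphically. Now apply $\pi$.
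\end{proof}

\begin{proof}[Proof of Theorem \ref{t:toric}(a)]
We may assume that $X$ is connected. Let $F:X\to Y$ be a real-analytic extension of $f$, meaning that its components in local embeddings of $Y$ are real-analytic. Let $\overline X$ be the conjugate manifold. The diagonal is maximally totally real in $X\times\overline X$, so $F$ complexifies to a holomorphic map $\Phi:W\to Y$ on a connected neighbourhood $W$ of the diagonal, with $\Phi(x,x)=F(x)$.

For $a\in S$, let $S_a$ be a small connected neighbourhood of $a$ in $S$. Then $S_a\times\overline S_a$ is normal and connected, so it is irreducible. Its diagonal is maximally totally real at regular points, so the identity theorem gives
\begin{equation} \label{e:independent}
\Phi(x,y)=f(x) \qquad\textrm{for } (x,y)\in S_a\times\overline S_a.
\end{equation}

The map $\Phi$ sends the complement of a thin subvariety into one orbit, so it lifts to the normalisation of the closure of that orbit. The normalisation map is finite, so on $S_a\times\overline S_a$ the lifting is still independent of $y$. It thus defines a holomorphic lifting of $f$ for which (\ref{e:independent}) holds. We may therefore assume that $Y$ is normal. The component of $f$ in a torus factor of $Y$ extends continuously and hence holomorphically, so we may also assume that $Y$ has no torus factor.

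By Lemma \ref{l:twisted}, $\Phi$ has a twisted factorisation $(P,\zeta)$. Restricting it to the diagonal gives a topological $G$-bundle $\tilde P$ on $X$ and a continuous section $\zeta_1$ of $\tilde P\times_G C$ lying over $F$. By Lemma \ref{l:extend}, it suffices to deform $\zeta_1\vert_S$ to a section over $f$ that is holomorphic for some holomorphic structure on $\tilde P\vert_S$. This can be done on each component of $S$ separately, so assume that $S$ is connected. Then $f$ maps the complement of a thin subvariety $A$ into an orbit $O(\tau)$, and we use the notation of (T2).

For $t\in[0,1]$, let $\zeta_t$ be obtained from $\zeta_1\vert_S$ by multiplying the coordinates with indices in $I(\tau)$ by $t$. If $f(x)\in O(\sigma)$, then $I(\tau)\subset I(\sigma)$. So by (T1), each $\zeta_t$ takes values in $\tilde P\times_G C$ and lies over $f$. We will make $\zeta_0$ holomorphic.

Trivialise $P$ on $S_a\times\overline S_a$, so that $\zeta$ becomes a holomorphic map $g$ into $C$. Let $i\in J$. By (\ref{e:independent}) and (T1), the zeros of $g_i$ lie in $A\times\overline S_a$. Hence the divisor of $g_i$ is $D\times\overline S_a$ for a Weil divisor $D$ on $S_a$. Let $\eta$ be a defining function for $D$ on a small open subset $V$ of the regular locus of $S_a$. Then $g_i(x,y)/\eta(x)$ has trivial divisor on the normal space $V\times\overline S_a$, so it is a holomorphic unit. Setting $y=a$, we see that $g_i(\cdot,a)$ has divisor $D$. By normality again,
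\[ e_i(x,y)=g_i(x,y)/g_i(x,a) \]
is a holomorphic unit on $S_a\times\overline S_a$. For $x\notin A$, we have $\pi(g(x,y))=\pi(g(x,a))\in O(\tau)$, so $e=(e_i)_{i\in J}$ takes values in $G'$.

Change the trivialisation by $e$ and restrict to the diagonal. We obtain a continuous trivialisation of $\tilde P$ on $S_a$ in which $\zeta_0$ has the holomorphic coordinates $g_i(\cdot,a)$ for $i\in J$, and $0$ for $i\in I(\tau)$. Consider the transition maps between these trivialisations. Their $G'$-components are continuous, and off $A$ they are quotients of the holomorphic coordinates of $\zeta_0$. Since $S$ is normal, they are holomorphic. Their $G''$-components define a topological torus bundle on the Stein space $S$, and we give it a holomorphic structure. As $G''$ acts only on the coordinates in which $\zeta_0$ vanishes, $\zeta_0$ is holomorphic for the resulting holomorphic structure on $\tilde P\vert_S$.
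\end{proof}

\begin{proof}[Proof of Theorem \ref{t:toric}(b)]
Suppose that $f$ extends continuously. As before, we may assume that $Y$ has no torus factor. Let $(P,\zeta)$ be a twisted factorisation of $f$. Write $G=G^0\times\Gamma$, where $G^0$ is a torus and $\Gamma$ is finite, so that $P$ is the fibre product of $P/\Gamma$ and $P/G^0$. The torus bundle $P/\Gamma$ extends topologically to $X$ by the hypothesis on $H^2$.

Let $\hat Y$ be the toric variety defined by $\Sigma$ and the lattice generated by $b_1,\ldots,b_m$. This lattice contains every $N_\sigma$, so $\hat Y\to Y$ is an unbranched covering with group $G/G^0$. The map $\pi$ factors through an equivariant map $C\to\hat Y$, so $P/G^0$ is the pullback of this covering by $f$. It therefore extends to $X$ as well.

Thus $P$ extends to a topological bundle $\tilde P$. The obstructions to extending $\zeta$ continuously lie in $H^p(X,S;\pi_{p-1}(C))$, $p\geq 4$. The coefficients are untwisted because $G$ acts through the connected group $(\C^*)^m$. They vanish if $Y$ is affine. In general, they are finitely generated by Serre's theorem, so the obstruction groups vanish when $H^p(X,S;\Z)=0$ for all $p\geq 4$. Lemma \ref{l:extend} completes the proof.
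\end{proof}

In the counterexamples we use the following consequence of the vanishing of the homology of $\C^n$.
\begin{enumerate}
\item[$(*)$] An irreducible subvariety of $\C^n$ of codimension $c\geq 1$ cannot meet an embedded $2c$-sphere in a single point, at which the subvariety is smooth and the intersection is transverse.
\end{enumerate}
The pinch point in (a) below, and the splitting of a principal divisor into two nonprincipal ones in (c), are ideas borrowed from the examples in \cite{LL2016}.

\begin{proof}[Proof of Proposition \ref{p:sharp}]
(a) Let $k(x,y)=y(x^2-1)-1$, and let $Y\subset\C^3$ be defined by $z^2=xk(x,y)^2$. It is the image of $\C^2$ under $(t,y)\mapsto(t^2,y,tk(t^2,y))$, so it is generically Oka. Embed the unit disc $S$ in some $\C^n$ and let $f(x)=(x,(x^2-1)^{-1},0)$. Suppose that $F:\C^n\to Y$ is a holomorphic extension of $f$. By Picard's theorem, $F_1$ takes one of the values $\pm 1$, so $k(F_1,F_2)$ is not identically zero. Hence $F_1$ is the square of a meromorphic function, which must be holomorphic. But $F_1\vert_S$ has a simple zero.

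\smallskip
(b) For $r\geq 2$, let $Y\subset\C^{2r}$ be the cone $x_1y_1+\cdots+x_ry_r=0$. Its open subset $\{x_1\neq 0\}$ is isomorphic to $\C^*\times\C^{2r-2}$, so $Y$ is generically Oka. The section $S=Y\cap\{x_1+y_1=1\}$ is a smooth affine quadric, homotopy equivalent to the sphere of dimension $2r-2$. Suppose that the inclusion $f:S\to Y$ has a holomorphic extension $(\xi,\eta):\C^{2r}\to Y$, and let $Z=\xi^{-1}(0)$.

The points of $S$ with $x_1\in\R$ and $y_j=-\bar x_j$ for $j\geq 2$ form the sphere
\[ x_1(1-x_1)=\lvert x_2\rvert^2+\cdots+\lvert x_r\rvert^2. \]
It meets $Z$ only at the point where $x=0$. There $\eta_1=1$, so nearby, $Z$ is defined by $\xi_2=\cdots=\xi_r=0$. These functions restrict to local coordinates on the sphere. So at this point, $Z$ is smooth of codimension $r-1$ and transverse to the sphere. The component of $Z$ through the point contradicts $(*)$.

\smallskip
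(c) For $y=(\beta,z)\in\C\times\C^3$, let $Q(y)=z_1^5+\beta z_2^5+\beta^2z_3^5$, and let
\[ Y=\{(u,v,y)\in\C^6 : uv=Q(y)\}. \]
The open subset $\{u\neq 0\}$ is isomorphic to $\C^*\times\C^4$, so $Y$ is generically Oka. The set $\{(\gamma,z):\lvert\gamma\rvert=1,\ z\neq 0,\ Q(\gamma,z)=0\}$ is a real-analytic fibre bundle over the circle. Its fibre, the punctured cone over the Fermat quintic curve, is connected, so the bundle has a real-analytic section. This extends to a holomorphic map $\zeta:A\to\C^3\setminus\{0\}$ on a thin annulus $A$ about the circle, with $Q(\gamma,\zeta(\gamma))=0$.

Embed the smooth surface
\[ S=\{(\xi,b,\tau)\in\C\times\C^*\times\C : \xi(b-1)=\tau(\tau-1)\} \]
in $\C^4$ by adjoining the coordinate $1/b$. The divisor of $\xi$ is $Z_0+Z_1$, where $Z_j=\{\xi=0,\ \tau=j\}\cong\C^*$. Near these curves, $(\xi,b)$ are local coordinates. The map
\[ y_S=\big((1-\tau)b+\tau,\ \tau\zeta(1)\big):S\to\C^4 \]
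equals $(b,0)$ on $Z_0$ and $(1,\zeta(1))$ on $Z_1$. So $Q(y_S)$ is divisible by $\xi$, and
\[ f=(\xi,\ Q(y_S)/\xi,\ y_S):S\to Y \]
is a nondegenerate holomorphic map.

\smallskip
\textit{There is no holomorphic extension.} Suppose that $(u,v,\beta,z):\C^4\to Y$ is one. The hypersurface $u^{-1}(0)$ is smooth along $Z_0$. Let $H$ be its irreducible component containing $Z_0$. The points of $S$ with $\tau\in\R$ and $\xi=1-\bar b$ form the sphere $\lvert b-1\rvert^2=\tau(1-\tau)$. It meets $u^{-1}(0)$ transversely in one point of $Z_0$ and one point of $Z_1$. By $(*)$, $H$ meets $Z_1$, so $z$ does not vanish identically on $H$.

The normal bundle of $Z_0$ in $H$ is trivial. Take the lowest nonzero term in the Taylor expansion of $z\vert_H$ along $Z_0$ and evaluate it on a suitable constant normal vector. Since $Q(\beta,z)=0$ on $H$ and $\beta=b$ on $Z_0$, we get a holomorphic map $\theta:\C^*\to\C^3$, not identically zero, with $Q(b,\theta(b))=0$. Then
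\[ t\mapsto[\theta_1(e^{5t}):e^t\theta_2(e^{5t}):e^{2t}\theta_3(e^{5t})] \]
defines a holomorphic map from $\C$ to the Fermat quintic, which has genus $6$. So the map is constant. Replacing $t$ by $t+2\pi i/5$ shows that its value is fixed by $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/5}$. The only fixed points in the projective plane are the three coordinate points, and none of them lies on the quintic. This is a contradiction.

\smallskip
\textit{There is a real-analytic extension.} Let $R=A\times\C^2\subset\C^3$ and define $\psi:R\to Q^{-1}(0)$ by
\[ \psi(\gamma,t,\lambda)=\big(\gamma e^{5t},\ \lambda\zeta_1(\gamma),\ \lambda e^{-t}\zeta_2(\gamma),\ \lambda e^{-2t}\zeta_3(\gamma)\big). \]
Glue $\C\times R\times\C^4$ to $\C^*\times\C^3\times\C^4$ by the map $(u,r,w)\mapsto(u,r,\psi(r)+uw)$, $u\neq 0$. The result is an affine bundle $M$ over $(\C\times R)\cup(\C^*\times\C^3)$. The base is homotopy equivalent to the join of two circles, so $M$ is homotopy equivalent to the $3$-sphere. The map $(u,r,y)\mapsto(u,Q(y)/u,y)$ on $\C^*\times\C^3\times\C^4$ extends to a holomorphic map $p:M\to Y$, because $Q(\psi(r)+uw)$ is divisible by $u$.

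Define a real-analytic map $r_S:S\to\C^3$ by
\[ r_S=(1-\tau)\big(b/\lvert b\rvert,\ \tfrac15\log\lvert b\rvert,\ 0\big)+\tau(1,0,1). \]
It takes values in $R$ near $Z_0\cup Z_1$. In the coordinates $(\xi,b)$ there, $y_S-\psi(r_S)$ is real-analytic, holomorphic in $\xi$, and zero when $\xi=0$. It is therefore $\xi$ times a real-analytic map. So $(\xi,r_S,y_S)$ extends across $Z_0\cup Z_1$ to a real-analytic map $g:S\to M$ with $p\circ g=f$. A Stein surface has the homotopy type of a $2$-dimensional complex, so $g$ is null-homotopic and extends continuously to $\C^4$.

A standard argument makes the extension real-analytic. Embed $M$ real-analytically in some $\R^k$, with a real-analytic retraction from a neighbourhood $V$ \cite{Grauert1958}. Extend $g$ to a real-analytic map $g_0:\C^4\to\R^k$ by Cartan's Theorem B, and to a continuous map $g_1:\C^4\to V$ that equals $g_0$ near $S$. Let $\kappa$ be a real polynomial with zero set $S$. By Whitney's theorem, $(g_1-g_0)/\kappa$ can be approximated by a real-analytic map $e$ so closely that $g_0+\kappa e$ maps into $V$. Composing $g_0+\kappa e$ with the retraction and with $p$ gives the required extension of $f$.
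\end{proof}

\begin{example} \label{x:two-cones}
We show that the hypothesis on $H^p(X,S;\Z)$ in Theorem \ref{t:toric}(b) is needed. Let $Y_1$ be the toric threefold $x_1y_1+x_2y_2=0$, with cone $\sigma$. Let $Y=Y_1\cup Y_2$ be the toric variety with maximal cones $\sigma$ and $-\sigma$. The plane $\{x=0\}$ in $Y_1$ and its copy in $Y_2\cong Y_1$ are disjoint closed divisors in $Y$. Let $\Theta\subset Y_1$ be the affine quadric surface from the proof of Proposition \ref{p:sharp}(b), and let $o\in\Theta$. In $X=\Theta\times\Theta\times\C$, let $S$ be the union of $S_1=\Theta\times\{(o,1)\}$ and $S_2=\{o\}\times\Theta\times\{2\}$. Then $H^2(X,\Z)\to H^2(S,\Z)$ is bijective.

Let $f$ be the inclusion of $\Theta$ into $Y_j$ on $S_j$. It is null-homotopic, so it extends continuously to $X$. Suppose that it extends holomorphically. As in the proof just cited, the preimages of the two planes contain hypersurfaces $H_1$, $H_2$ such that $H_i$ has intersection number $\pm\delta_{ij}$ with the $2$-sphere in $S_j$. Since $X$ is homotopy equivalent to the product of these spheres, the cup product of the classes of $H_1$ and $H_2$ is nonzero. This is impossible, because $H_1$ and $H_2$ are disjoint.
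\end{example}

\end{document}
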